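\documentclass[a4paper,11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,mathrsfs}
\usepackage[hidelinks]{hyperref}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{question}{Question}
\numberwithin{equation}{section}
\newcommand{\E}{\mathbb E}
\newcommand{\Prob}{\mathbb P}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\W}{\mathcal W}
\newcommand{\K}{\mathcal K}
\newcommand{\Q}{\mathcal Q}
\newcommand{\dd}{\mathrm d}
\newcommand{\op}{\mathrm{op}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\Cov}{Cov}
\DeclareMathOperator{\Gr}{Gr}
\title[Deficits and tails in the Wishart product inequality]{Deficit estimates and tail forms of the Wishart product inequality}
\author{Claude}
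\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 60E15; Secondary 60B20, 62H10}
\keywords{Wishart product inequality, stability, upper orthant dependence, Schur--Weyl duality, plank theorem}
\begin{document}
\begin{abstract}
This paper strengthens the Wishart product inequality in two ways. In the real case, its logarithmic deficit is bounded below by an explicit weighted sum of squared canonical correlations. For continuous shapes $n\geq5$ and bounded exponents, this sum gives the order of the deficit, uniformly in the dimension, the partition and the covariance. Moments are then replaced by upper tail probabilities, for principal minors of all complex Wishart matrices and for diagonal entries of real Wishart matrices with even degrees of freedom. Finally, monotonicity in the cross-covariance is shown to fail at the boundary shape left open by Zhao.
\end{abstract}
\maketitle

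\section{Introduction}
Our aim is to determine by how much the Wishart product inequality is strict, and to what extent it depends on the use of powers. The first question is treated by interpolating the covariance, and the second by counting dimensions in high tensor powers.

As in \cite{Wang}, the values $\beta=1,2,4$ refer to the real, complex and quaternionic cases, and $S\sim\W_p^{(\beta)}(n,\Sigma)$ means that
\[
 \E e^{-\operatorname{Re}\tr(TS)}=\det\Bigl(I+\frac2\beta\Sigma^{1/2}T\Sigma^{1/2}\Bigr)^{-n}\quad(T\geq0).
\]
Here $\Sigma\geq0$ and $n\in\beta\mathscr A_p$, where $\mathscr A_p=\{0,\frac12,1,\frac32,\ldots\}\cup[\frac{p-1}2,\infty)$. Partition $S$ and $\Sigma$ into $m\geq2$ blocks of sizes $p_1,\ldots,p_m$, and put $D_j=\det S_{jj}$ and $d=\max_jp_j$. Genest, Ouimet and Richards \cite{GOR1} conjectured the real Wishart product inequality (WPI)
\begin{equation}\label{eq:wpi}
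 \E\prod_{j=1}^mD_j^{\nu_j}\geq\prod_{j=1}^m\E D_j^{\nu_j}\qquad(\nu_1,\ldots,\nu_m>0),
\end{equation}
and proved a quantitative form of it for $m=2$ in \cite{GOR2}.

Proofs for all $m$ were given by Zhao \cite{Zhao1} and Wang \cite{Wang}. Wang's Theorem~1 covers $n\geq(p-1)/2$ and shows that, for nonsingular $\Sigma_{jj}$, equality forces $\Sigma$ to be block diagonal. The same paper treats $\beta=2,4$, and deduces the lower real shapes from the Gaussian product inequality of Ouimet and Greaves \cite{OG}. Zhao \cite{Zhao2} then showed that, for real matrices with $2n\geq d+2$, the left side of \eqref{eq:wpi} is nondecreasing when the covariance between two groups of blocks is scaled up. For complex Gaussian matrices this goes back to Barthe and Cordero-Erausquin \cite{BC}.

These results give the sign of the \emph{deficit}
\[
 \Delta=\log\E\prod_{j=1}^mD_j^{\nu_j}-\sum_{j=1}^m\log\E D_j^{\nu_j}.
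\]
Our first theorem gives its size. Assume that every $\Sigma_{jj}$ is nonsingular, and put
\[
 \rho_{ij}=\Sigma_{ii}^{-1/2}\Sigma_{ij}\Sigma_{jj}^{-1/2},\qquad
 \mathcal D=\frac1n\sum_{i<j}\nu_i\nu_j\|\rho_{ij}\|^2,\qquad
 \omega=\sum_{j=1}^mp_j\nu_j .
\]
The norm is the Frobenius norm, so $\|\rho_{ij}\|^2$ is the sum of the squared canonical correlations of blocks $i$ and $j$. Let $\kappa=1$ if $d=1$, and $\kappa=1+d/2$ if $d\geq2$.

\begin{theorem}[Deficit estimates]\label{thm:deficit}
Let $S\sim\W_p^{(1)}(n,\Sigma)$, where $\Sigma\geq0$ and $\Sigma_{jj}>0$ for every $j$.
\begin{enumerate}
\item[(i)] If $n\in\mathscr A_p$ and $n>\kappa$, then
\[
 \Delta\geq\frac{n-\kappa}{n(n+\omega)^2}\sum_{i<j}\nu_i\nu_j\bigl(n-\kappa+\max\{\nu_i,\nu_j\}\bigr)\|\rho_{ij}\|^2
 \geq\Bigl(\frac{n-\kappa}{n+\omega}\Bigr)^2\mathcal D .
\]
\item[(ii)] There is an absolute constant $C_*$ such that, for every partition and every $n\geq\max\{(p-1)/2,5\}$,
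\[
 \frac1{16}\Bigl(1+\frac\omega n\Bigr)^{-2}\mathcal D\leq\Delta\leq C_*\Bigl(1+\frac\omega n\Bigr)^2\mathcal D .
\]
\end{enumerate}
\end{theorem}

Part (i) applies to the whole range of \cite[Theorem~1]{Wang} when $p\geq d+4$, and part (ii) does so when $p\geq11$. In (ii) we have $\omega/n\leq3\max_j\nu_j$, so $\Delta$ and $\mathcal D$ are comparable with constants depending only on the largest exponent. The factor of $\mathcal D$ in (i) tends to one as $n\to\infty$. This limit is optimal, because $\Delta=\log(1+\mathcal D)$ when $p=2$ and $\nu_1=\nu_2=1$.

We turn to the second question. For real Wishart matrices, product inequalities for the lower tails $\{D_j\leq y_j\}$ are due to Royen \cite{Royen} for scalar blocks and to Zhao \cite{Zhao2} in general. They govern negative powers. The statement behind \eqref{eq:wpi} is the corresponding inequality for upper tails, which is a different matter when $m\geq3$ and is false for real Gaussian vectors \cite{Sidak}. We prove it in the following cases.

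\begin{theorem}[Tail form of WPI]\label{thm:tail}
Let $S\sim\W_p^{(\beta)}(n,\Sigma)$ with $\Sigma\geq0$. The inequality
\begin{equation}\label{eq:tail}
 \Prob(Y_1\geq y_1,\ldots,Y_m\geq y_m)\geq\prod_{j=1}^m\Prob(Y_j\geq y_j)\qquad(y\in\R^m)
\end{equation}
holds in each of the following situations.
\begin{enumerate}
\item[(a)] $\beta=2$, $n$ is any admissible shape, and $Y_j=D_j$.
\item[(b)] $\beta\in\{1,2\}$, $n$ is an integer or $n\geq p-1$, and $Y_j=\tr(Q_jS_{jj})$ with $Q_j\geq0$. This includes $Y_j=D_j$ for real scalar blocks.
\item[(c)] $\beta=4$, $n$ is an even integer, and $Y_j=D_j$.
\end{enumerate}
\end{theorem}

\begin{corollary}\label{cor:functional}
In the situations of Theorem~\ref{thm:tail}, $\E\prod_jf_j(Y_j)\geq\prod_j\E f_j(Y_j)$ for all nonnegative nondecreasing functions $f_1,\ldots,f_m$.
\end{corollary}

The functional inequality \cite[Theorem~3]{Wang} requires $\log f_j(e^s)$ to be convex for all but one $j$. The inequalities for increasing functions in \cite{BC,Zhao2} also require a form of convexity. Corollary~\ref{cor:functional} needs none. We have not found Theorem~\ref{thm:tail} in the literature even for one complex Gaussian vector, where it reads as follows.

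\begin{corollary}\label{cor:plank}
If $(Z_1,\ldots,Z_m)$ is a centered circular complex Gaussian vector with $\E|Z_j|^2=1$, then, for $y_1,\ldots,y_m\geq0$,
\[
 \Prob(|Z_1|^2\geq y_1,\ldots,|Z_m|^2\geq y_m)\geq e^{-(y_1+\cdots+y_m)}.
\]
\end{corollary}

As shown in Section~\ref{sec:proofs}, Ball's complex plank theorem \cite{Ball} is the limit of this inequality for large thresholds.

Our last result marks the limit of covariance interpolation. Zhao \cite[Section~3]{Zhao2} showed that monotonicity fails at $2n=d$ and left the case $2n=d+1$, $d\geq2$, undecided.

\begin{theorem}\label{thm:boundary}
Let $\beta=1$, $d\geq2$ and $2n=d+1$. There are a partition with $p_1=2$ and all $p_j\leq d$, positive exponents and a covariance $\Sigma>0$ with the following property. If $\Sigma_{1j}$ and $\Sigma_{j1}$, $j\geq2$, are multiplied by $t$, then $\E\prod_jD_j^{\nu_j}$ is not a nondecreasing function of $t\in[0,1]$.
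\end{theorem}

The proof of Theorem~\ref{thm:deficit} starts from a differential identity of Zhao. We turn it into an inequality for the logarithm of the product moment, and estimate the source term from both sides under the law weighted by the product. The key to Theorem~\ref{thm:tail} is that an upper tail event can be encoded by a subspace of a tensor power. The intersection of these subspaces has the same weighted dimension whether or not the blocks are orthogonal.

Section~\ref{sec:interpolation} contains the interpolation identity, and Section~\ref{sec:weighted} the weighted moment bounds. Section~\ref{sec:tensor} develops the tensor comparison. Theorems~\ref{thm:deficit} and~\ref{thm:tail} and the corollaries are proved in Section~\ref{sec:proofs}, and Theorem~\ref{thm:boundary} in Section~\ref{sec:boundary}. The Discussion lists the cases that remain open.

\section{Covariance interpolation}\label{sec:interpolation}

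In Sections~\ref{sec:interpolation} and~\ref{sec:weighted} and in the proof of Theorem~\ref{thm:deficit}, $S$ is real and normalized so that
\[
 \E e^{\tr(TS)}=\det(I-\Sigma T)^{-n}\quad(T\text{ small}),\qquad \Sigma_{jj}=I.
\]
A block diagonal congruence achieves this without changing $\Delta$, and then $\Sigma_{ij}=\rho_{ij}$. Divide the coordinates into two sets $A$ and $B$, put $C=\Sigma_{AB}$, and let $\E_t$ denote expectation under the covariance
\[
 \Sigma(t)=\begin{bmatrix}\Sigma_{AA}&tC\\tC^{\top}&\Sigma_{BB}\end{bmatrix},\qquad0\leq t\leq1.
\]

\subsection{A Bessel equation}
Call a function of a symmetric matrix \emph{regular} if it is smooth near the positive semidefinite cone and its derivatives of order at most two have polynomial growth on that cone. Put $\partial_{ab}=\frac12(1+\delta_{ab})\partial/\partial s_{ab}$ and $\nabla F=(\partial_{ab}F)$, and define
\begin{align*}
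 (LF)_{aa'}&=n\,\partial_{aa'}F+\sum_{b,b'}s_{bb'}\,\partial_{ab}\partial_{a'b'}F,\\
 (\K F)_{aa',bb'}&=(\partial_{ab}\partial_{a'b'}-\partial_{ab'}\partial_{a'b})F\qquad(a<a',\ b<b').
\end{align*}
Let $\Lambda^2M$ be the matrix of $2\times2$ minors of $M$. It is multiplicative in $M$, and $2\tr\Lambda^2M=(\tr M)^2-\tr(M^2)$. For $F=e^{\tr(TS)}$ we have $\nabla F=FT$, $LF=F(nT+TST)$ and $\K F=F\Lambda^2T$. Given $F=F(S_{AA})$ and $G=G(S_{BB})$, put
\[
 \Q=\tr(LF\,C\,LG\,C^{\top})+2\tr(\K F\,\Lambda^2C\,\K G\,\Lambda^2S_{BA}).
\]
Formula \eqref{eq:bessel} below is Zhao's identity \cite[(2.2) and (2.6)]{Zhao2}. We verify it directly in the present notation.

\begin{lemma}\label{lem:identity}
Let $0<n\in\mathscr A_p$, let $F$ and $G$ be regular, and put $H=FG$ and $u(t)=\E_tH$. Then
\begin{align}
 u'(t)&=2\,\E_t\tr(\nabla F\,C\,\nabla G\,S_{BA}),\label{eq:first}\\
 t^{2n-1}u'(t)&=4\int_0^ts^{2n-1}\,\E_s\Q\,\dd s\qquad(t>0).\label{eq:bessel}
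\end{align}
If $H$ is regarded as a function of the whole matrix $S$, then also
\begin{equation}\label{eq:stein}
 \E[SH]=n\Sigma\,\E H+\Sigma\,\E[LH]\,\Sigma,\qquad \tr(\Sigma\,\E[LH])=\E\tr(S\nabla H).
\end{equation}
\end{lemma}

\begin{proof}[Proof of Lemma~\ref{lem:identity}]
First let $H=e^{\tr(TS)}$, where $T=\diag(T_A,T_B)$ is small and invertible. Put $P=(T^{-1}-\Sigma(t))^{-1}$ and
\[
 x=\tr(CP_{BA}),\qquad y=\tr\bigl((CP_{BA})^2\bigr),\qquad z=\tr(P_{AA}CP_{BB}C^{\top}).
\]
From $u=\det(I-\Sigma(t)T)^{-n}$ and $P'=P\Sigma'P$ we get $u'=2nxu$ and $x'=y+z$. If $\Pi$ is the projection on the coordinates in $A$, the $AB$ block of $\Pi P-P\Pi=P(P^{-1}\Pi-\Pi P^{-1})P$ reads
\[
 P_{AB}=t(P_{AA}CP_{BB}-P_{AB}C^{\top}P_{AB}).
\]
Hence $x=t(z-y)$, and
\begin{equation}\label{eq:lhs}
 u''+\frac{2n-1}t\,u'=4u\{n^2(x^2+z-y)+ny\}.
\end{equation}

Under the law weighted by $H/u$, the matrix $S$ is Wishart with covariance $\Gamma=(I-\Sigma(t)T)^{-1}\Sigma(t)$. Put $Y=nT+TST$ and $\Theta=T\Gamma T=P-T$. Then $Y$ has mean $nP$, and $\Cov(Y_{ab},Y_{a'b'})=\frac n2(\Theta_{aa'}\Theta_{bb'}+\Theta_{ab'}\Theta_{a'b})$ for all indices. The mean gives \eqref{eq:first}. Moreover,
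\[
 \frac{\Q}H=\sum_{a,a'\in A}\sum_{b,b'\in B}C_{ab}C_{a'b'}(Y_{aa'}Y_{bb'}+Y_{ab}Y_{a'b'}-Y_{ab'}Y_{a'b}).
\]
The means contribute $n^2(z+x^2-y)$ to its weighted expectation. The three covariances combine to $nP_{ab'}P_{a'b}$ and contribute $ny$. So \eqref{eq:lhs} equals $4\E_t\Q$, which gives \eqref{eq:bessel} because $u'(t)=O(t)$. At $t=1$, the identities \eqref{eq:stein} reduce to $\Gamma=\Sigma+\Sigma P\Sigma$ and $\tr(\Sigma P)=\tr(\Gamma T)$, both of which are immediate.

Now write \eqref{eq:first} in integrated form. All the identities are then bilinear relations between expectations. By continuity they hold for all small block diagonal $T$. Along $T=\zeta T_0$ with $T_0$ real, both sides are holomorphic in a strip around the imaginary $\zeta$-axis, so they hold for all imaginary $T$. Fourier inversion extends them to smooth $F$ and $G$ with compact support. A smooth cutoff and dominated convergence extend them to regular functions, since all moments of $S$ are bounded uniformly in $t$. The expectations are continuous in $t$, so \eqref{eq:first} holds as stated.
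\end{proof}

\subsection{Pointwise bounds}
The next lemma is a two-sided version of the positivity argument in \cite[Section~3]{Zhao2}.

\begin{lemma}\label{lem:pointwise}
Fix $S\geq0$ with $F,G>0$. Suppose that
\[
 \K F=F\sum_{l\geq0}\Lambda^2W_l,\qquad LF=F(M+E),\qquad M=\sum_{l\geq0}W_lS_{AA}W_l,
\]
for finitely many symmetric matrices $W_l$ and some $E\geq0$. Suppose the same for $G$, with matrices $W_l'$, $M'$ and $E'$. If $Z=\tr(W_0CW_0'S_{BA})$, then
\begin{align*}
 \Q/(FG)&\geq Z^2+\tr\bigl((M+E)CE'C^{\top}\bigr),\\
 \Q/(FG)&\leq\tr\bigl((M+E)C(M'+E')C^{\top}\bigr)+(|A|-1)\tr(MCM'C^{\top}).
\end{align*}
\end{lemma}

\begin{proof}[Proof of Lemma~\ref{lem:pointwise}]
Write $S=X^{\top}X$ with $X=(X_A,X_B)$, and put $N_{ll'}=X_AW_lCW'_{l'}X_B^{\top}$. Then $Z=\tr N_{00}$, $\tr(MCM'C^{\top})=\sum\|N_{ll'}\|^2$ and
\[
 \Q/(FG)=\tr\bigl((M+E)C(M'+E')C^{\top}\bigr)+\sum_{l,l'}2\tr\Lambda^2N_{ll'}.
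\]
Each $N=N_{ll'}$ has at most $|A|$ nonzero singular values $s_i$, so
\[
 (\tr N)^2-\|N\|^2\leq2\tr\Lambda^2N\leq2\sum_{i<j}s_is_j\leq(|A|-1)\|N\|^2.
\]
Both bounds follow, the first after discarding $\tr(ECM'C^{\top})\geq0$ and all squares except $Z^2$.
\end{proof}

\section{Determinant products and weighted moments}\label{sec:weighted}

Assume that $n\in\mathscr A_p$ and $n>\kappa$. For $\varepsilon>0$ and a set $J$ of blocks, consider the regular function
\[
 H_J=\prod_{j\in J}\det(S_{jj}+\varepsilon I)^{\nu_j}.
\]
Put $\nu_J=\sum_{j\in J}\nu_j$, and let $R_j$ be $(S_{jj}+\varepsilon I)^{-1}$ extended by zeros outside block $j$.

\subsection{Derivatives of the product}
\begin{lemma}\label{lem:derivatives}
At every $S\geq0$, the function $H_J$ has a representation as in Lemma~\ref{lem:pointwise} with $W_0=\nabla\log H_J=\sum_{j\in J}\nu_jR_j$ and
\[
 E\geq(n-\kappa)W_0,\qquad M\leq(\nu_J+\tfrac12)W_0,\qquad M+E\leq(n+\nu_J)W_0.
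\]
\end{lemma}

\begin{proof}[Proof of Lemma~\ref{lem:derivatives}]
Let $\phi_j=\log\det(S_{jj}+\varepsilon I)$ and $R=R_j$. Then $\nabla\phi_j=R$ and $\partial_{ab}\partial_{a'b'}\phi_j=-\frac12(R_{aa'}R_{bb'}+R_{ab'}R_{a'b})$. Therefore
\[
 L\phi_j=nR-\tfrac12\tr(RS)R-\tfrac12RSR,\qquad \K\phi_j=\tfrac12\Lambda^2R,
\]
and $\K\phi_j=0$ if $p_j=1$. The chain rule gives
\[
 \frac{LH_J}{H_J}=W_0SW_0+\sum_j\nu_jL\phi_j,\qquad
 \frac{\K H_J}{H_J}=\Lambda^2W_0+\sum_j\nu_j\K\phi_j .
\]
Take $W_j=(\nu_j/2)^{1/2}R_j$ if $p_j\geq2$, and $W_j=0$ if $p_j=1$. We have $RSR\leq R$ and $\tr(RS)\leq p_j$. Block $j$ thus contributes at least $\nu_j(n-1-p_j/2)R_j$ to $E$ in the first case, and at least $\nu_j(n-1)R_j$ in the second. By the Cauchy--Schwarz inequality,
\[
 W_0SW_0\leq\nu_J\sum_j\nu_jR_jSR_j\leq\nu_JW_0.
\]
This and $L\phi_j\leq nR_j$ give the two upper bounds.
\end{proof}

\subsection{Inverse blocks under the weighted law}
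We need to show that weighting by the product makes the blocks neither too large nor too small. The following two lemmas hold for every normalized covariance, and hence for every $\Sigma(t)$.

\begin{lemma}\label{lem:lower}
Let $H=H_{\{1,\ldots,m\}}$, and let $\E^*$ be expectation weighted by $H/\E H$. For $\eta>0$ and every $p_i\times p_j$ matrix $\rho$,
\[
 \E^*\tr\bigl((S_{ii}+\eta I)^{-1}\rho\,(S_{jj}+\eta I)^{-1}\rho^{\top}\bigr)\geq\frac{\|\rho\|^2}{(n+\omega+\eta)^2}.
\]
\end{lemma}

\begin{proof}[Proof of Lemma~\ref{lem:lower}]
By Lemma~\ref{lem:derivatives}, $\Omega=\Sigma^{1/2}\E[LH]\Sigma^{1/2}/\E H$ is positive semidefinite. The second identity in \eqref{eq:stein} gives $\tr\Omega=\E^*\sum_j\nu_j\tr(SR_j)\leq\omega$, so $\Omega\leq\omega I$. The first identity then gives $\E^*S\leq(n+\omega)\Sigma$.

For $x,y,c>0$, the arithmetic--geometric mean inequality yields $1/(xy)\geq(3c-x-y)/c^3$. By diagonalizing two positive definite matrices $U$ and $V$, we deduce that
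\[
 \tr(U^{-1}\rho V^{-1}\rho^{\top})\geq c^{-3}\bigl\{3c\|\rho\|^2-\tr(\rho^{\top}U\rho)-\tr(\rho V\rho^{\top})\bigr\}.
\]
Take $U=S_{ii}+\eta I$, $V=S_{jj}+\eta I$ and $c=n+\omega+\eta$, and apply $\E^*$.
\end{proof}

\begin{lemma}\label{lem:upper}
Suppose that $n\geq\max\{(p-1)/2,5\}$ and $p_j\leq n+\frac12$. Then $\|S_{jj}^{-1}\|_{\op}$ has a finite moment of order $5/2$, and
\[
 \E\Bigl[\|S_{jj}^{-1}\|_{\op}^2\prod_lD_l^{\nu_l}\Bigr]\leq\frac{10^5}{n^2}\,\E\prod_lD_l^{\nu_l}.
\]
\end{lemma}

\begin{proof}[Proof of Lemma~\ref{lem:upper}]
For a unit vector $v$, the variable $1/(v^{\top}S_{jj}^{-1}v)$ has the gamma distribution of shape $\alpha=n-(p_j-1)/2$, and $\alpha>n/2\geq5/2$. Applied to the coordinate vectors, this gives the first assertion.

Put $q=\lfloor2n/5\rfloor$. Then $q\geq\max\{2,n/5\}$, $\alpha-q\geq n/10$ and $p_j+2q\leq2n$. If $v$ is uniform on the sphere and independent of $S$, then
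\[
 \E v_1^{2q}\cdot\E\|S_{jj}^{-1}\|_{\op}^q\leq\E(v^{\top}S_{jj}^{-1}v)^q\leq(\alpha-q)^{-q},
\]
while
\[
 \E v_1^{2q}=\prod_{i=0}^{q-1}\frac{2i+1}{p_j+2i}\geq\frac{q!}{(2n)^q}\geq(10e)^{-q}.
\]
Hence $\E\|S_{jj}^{-1}\|_{\op}^2\leq(100e/n)^2\leq10^5/n^2$.

We use two results from \cite{Wang}. For $n\geq(p-1)/2$, the conditional expectation of $\prod_{l\neq j}D_l^{\nu_l}$ given $S_{jj}$ has a version that is nondecreasing in the Loewner order (Lemma~5.4 there). The ordered eigenvalues of $S_{jj}$ are associated, that is, nondecreasing functions of them are nonnegatively correlated (Lemma~2.3 there). Since the law of $S_{jj}$ is orthogonally invariant, the first result shows that the conditional expectation of $\prod_lD_l^{\nu_l}$ given these eigenvalues is nondecreasing. The function $\|S_{jj}^{-1}\|_{\op}^2$ is nonincreasing, so the second result completes the proof.
\end{proof}

\section{Tensor powers and unitary invariance}\label{sec:tensor}

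A \emph{test} is a function $\varphi$ on the positive semidefinite complex $r\times r$ matrices of one of the following two kinds.
\begin{enumerate}
\item[(L)] $\varphi(x)=\tr(Qx)$ for some $Q\geq0$.
\item[(S)] $\varphi(x)$ is a continuous, coordinatewise nondecreasing function of the ordered eigenvalues of $x$.
\end{enumerate}
The determinant is a test of kind (S). An \emph{isometry} is a complex $p\times r$ matrix $U$ with $U^*U=I$, and a \emph{state} is a positive semidefinite matrix of trace one.

We use three known facts. By Schur--Weyl duality, an operator on $(\C^p)^{\otimes N}$ that commutes with $u^{\otimes N}$ for every unitary $u$ is a linear combination of permutations of the factors. By Pieri's rule, the tensor product of $\C^r$ with the irreducible representation of $\mathrm U(r)$ indexed by a partition $\mu$ contains only partitions obtained by adding a box to $\mu$. Both are in \cite[Lectures~6 and~15]{FH}.

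The third fact is the theorem of Keyl and Werner \cite{KW}. Let $P_\mu$ be the projections on the $\mathrm U(r)$-isotypic components of $(\C^r)^{\otimes N}$, and let $\tau$ be a state. If $\mu$ is drawn with probability $\tr(P_\mu\tau^{\otimes N})$, then $\mu/N$ converges in probability to the ordered spectrum of $\tau$. Its use to pass from representations to spectra follows Christandl and Mitchison \cite{CM}.

\subsection{Subspaces associated with upper tails}
Fix a test $\varphi$, a threshold $y$ and an integer $N$. For a $p\times p$ matrix $\xi$, let $\hat\xi$ be the sum of the $N$ operators that apply $\xi$ to one factor of $(\C^p)^{\otimes N}$. An isometry $U$ defines an action of $\mathrm U(r)$ on this space by
\begin{equation}\label{eq:action}
 u\mapsto(UuU^*+I-UU^*)^{\otimes N}.
\end{equation}
In case (L), let $\mathcal V(U)$ be the sum of the eigenspaces of $\widehat{UQU^*}$ with eigenvalue at least $Ny$. In case (S), let $\mathcal V(U)$ be the sum of the isotypic components of \eqref{eq:action} whose partitions satisfy $\varphi(\diag(\mu)/N)\geq y$. We write $P_{\mathcal V}$ for the orthogonal projection on a subspace $\mathcal V$.

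\begin{lemma}\label{lem:lln}
The space $\mathcal V(U)$ is invariant under permutations of the factors. The projections belonging to isometries with orthogonal ranges commute. For every state $\sigma$ on $\C^p$,
\[
 \lim_{N\to\infty}\tr(P_{\mathcal V(U)}\sigma^{\otimes N})=
 \begin{cases}1,&\varphi(U^*\sigma U)>y,\\0,&\varphi(U^*\sigma U)<y.\end{cases}
\]
\end{lemma}

\begin{proof}[Proof of Lemma~\ref{lem:lln}]
In both cases $P_{\mathcal V(U)}$ lies in the algebra spanned by the operators \eqref{eq:action}. These commute with permutations, and the actions for orthogonal ranges commute with each other. This gives the first two assertions.

In case (L), the spectral distribution of $\widehat{UQU^*}$ in the state $\sigma^{\otimes N}$ is that of a sum of $N$ independent, identically distributed bounded variables with mean $\tr(QU^*\sigma U)$. The limit is the weak law of large numbers.

In case (S), put $s=\tr(U^*\sigma U)$. Split each factor $\C^p$ into the range of $U$ and its orthogonal complement. The action preserves each of the resulting $2^N$ orthogonal summands. For $s>0$, the component indexed by $\mu$ therefore has probability
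\[
 \binom N{|\mu|}s^{|\mu|}(1-s)^{N-|\mu|}\tr\bigl(P_\mu\tau^{\otimes|\mu|}\bigr),\qquad\tau=U^*\sigma U/s.
\]
By the law of large numbers and the Keyl--Werner theorem, $\mu/N$ converges in probability to the spectrum of $U^*\sigma U$. For $s=0$ the same holds, with $\mu=0$. Continuity of $\varphi$ gives the limit.
\end{proof}

The monotonicity of the tests enters only in the next lemma. It shows that $\mathcal V(U)$ does not depend on the inner product outside the range of $U$.

\begin{lemma}\label{lem:covariance}
If $g$ is invertible and both $U$ and $gU$ are isometries, then $g^{\otimes N}\mathcal V(U)=\mathcal V(gU)$.
\end{lemma}

\begin{proof}[Proof of Lemma~\ref{lem:covariance}]
This is clear for unitary $g$. Since some unitary matrix maps $U$ to $gU$, we may assume that $gU=U$. The invertible matrices with this property form a connected group with Lie algebra $\{\xi:\xi U=0\}$. It therefore suffices to show that $\hat\xi$ preserves $\mathcal V(U)$ when $\xi=vw^*$ and $w$ is orthogonal to the range of $U$.

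If $v$ is also orthogonal to that range, then $\hat\xi$ commutes with \eqref{eq:action}, and the claim follows. Now let $v$ belong to the range. In case (L), we may take $v$ to be an eigenvector of $UQU^*$, with eigenvalue $q\geq0$. Then $[\widehat{UQU^*},\hat\xi]=q\hat\xi$, so $\hat\xi$ does not lower eigenvalues. In case (S), the map $v\otimes x\mapsto\widehat{vw^*}x$ is $\mathrm U(r)$-equivariant for fixed $w$. By Pieri's rule, $\hat\xi$ maps the component $\mu$ into components with one more box, on which $\varphi$ is at least as large.
\end{proof}

\subsection{A comparison principle}
\begin{proposition}[Orthogonal blocks minimize upper tails]\label{prop:comparison}
Let $X$ be a random positive semidefinite complex $p\times p$ matrix whose law is invariant under unitary conjugation. Let $g=(U_1,\ldots,U_m)$ be invertible, where each $U_j$ is a $p\times p_j$ isometry. For all tests $\varphi_j$ and thresholds $y_j$,
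\[
 \Prob\bigl(\varphi_j(U_j^*XU_j)\geq y_j\text{ for all }j\bigr)\geq\Prob\bigl(\varphi_j(X_{jj})>y_j\text{ for all }j\bigr).
\]
\end{proposition}

\begin{proof}[Proof of Proposition~\ref{prop:comparison}]
Condition on $\tr X$. The case $X=0$ is trivial, and otherwise we rescale the tests so that $X$ is a state. Let $E_j$ be the block columns of the identity matrix, so that $U_j=gE_j$ and $X_{jj}=E_j^*XE_j$. Form $\mathcal V_j$ from $\varphi_j$ and $y_j$, and put
\[
 \mathcal V=\bigcap_j\mathcal V_j(E_j),\qquad\mathcal V'=\bigcap_j\mathcal V_j(U_j).
\]
Lemma~\ref{lem:covariance} gives $\mathcal V'=g^{\otimes N}\mathcal V$.

By Schur--Weyl duality, $M=\E X^{\otimes N}$ is a linear combination of permutations. It therefore preserves $\mathcal V$ and $\mathcal V'$ and commutes with $g^{\otimes N}$. Its restrictions to the two spaces are similar and have the same trace, which means that
\begin{equation}\label{eq:conservation}
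 \E\tr(P_{\mathcal V'}X^{\otimes N})=\E\tr(P_{\mathcal V}X^{\otimes N}).
\end{equation}

We have $P_{\mathcal V'}\leq P_{\mathcal V_j(U_j)}$ for every $j$. By Lemma~\ref{lem:lln}, the integrand on the left of \eqref{eq:conservation} tends to zero if $\varphi_j(U_j^*XU_j)<y_j$ for some $j$. The projections $P_{\mathcal V_j(E_j)}$ commute, so
\[
 P_{\mathcal V}\geq I-\sum_j\bigl(I-P_{\mathcal V_j(E_j)}\bigr).
\]
The integrand on the right thus tends to one if $\varphi_j(X_{jj})>y_j$ for all $j$. Both integrands lie in $[0,1]$, and Fatou's lemma gives the assertion.
\end{proof}

\section{Deficit and tail inequalities}\label{sec:proofs}

\begin{proof}[Proof of Theorem~\ref{thm:deficit}\textup{(i)}]
Order the blocks so that $\nu_1\geq\cdots\geq\nu_m$. Let $A$ be the first block, take $F=H_{\{1\}}$ and $G=H_{\{2,\ldots,m\}}$, and put $u_\varepsilon(t)=\E_t[FG]$ and $\psi=\log u_\varepsilon$. Let $\E_t^*$ be $\E_t$ weighted by $FG/u_\varepsilon(t)$.

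Put $\lambda=(n-\kappa)/(n-\kappa+\nu_1)$ and $\eta=\varepsilon/\lambda$. For $s\geq0$ we have $(s+\lambda\varepsilon)(s+\eta)\geq(s+\varepsilon)^2$. Lemma~\ref{lem:derivatives} therefore gives
\[
 M+E\geq\nu_1^2R_1S_{11}R_1+(n-\kappa)\nu_1R_1\geq\nu_1(n-\kappa+\nu_1)(S_{11}+\eta I)^{-1}.
\]
It also shows that $E'$ dominates the block diagonal matrix with blocks $(n-\kappa)\nu_j(S_{jj}+\eta I)^{-1}$. By Lemmas~\ref{lem:pointwise} and~\ref{lem:lower},
\[
 \E_t^*\frac{\Q}{FG}\geq\E_t^*Z^2+b_\varepsilon,\qquad
 b_\varepsilon=\frac{(n-\kappa)(n-\kappa+\nu_1)}{(n+\omega+\eta)^2}\sum_{j\geq2}\nu_1\nu_j\|\rho_{1j}\|^2.
\]
Formula \eqref{eq:first} says that $\psi'=2\E_t^*Z$. Differentiating \eqref{eq:bessel}, we obtain
\[
 (t^{2n-1}\psi')'=4t^{2n-1}\Bigl\{\E_t^*\frac{\Q}{FG}-(\E_t^*Z)^2\Bigr\}\geq4b_\varepsilon t^{2n-1}.
\]
Hence $\psi'(t)\geq2b_\varepsilon t/n$ and $\psi(1)-\psi(0)\geq b_\varepsilon/n$.

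As $\varepsilon\downarrow0$, the functions $u_\varepsilon(t)$ converge to $u(t)=\E_t\prod_jD_j^{\nu_j}$ by dominated convergence. Thus $u$ is nondecreasing and $\log(u(1)/u(0))\geq b_0/n$. At $t=0$ the first block is independent of the others. So $\Delta$ is the sum of $\log(u(1)/u(0))$ and the deficit of blocks $2,\ldots,m$. Deleting a block does not increase $\kappa$ or $\omega$, and induction on $m$ completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:deficit}\textup{(ii)}]
By continuity we may take $\Sigma>0$. We first reduce to $d\leq p/2$. Suppose that $p_1>q=p-p_1$. After an orthogonal change of basis in block $1$, its last $p_1-q$ coordinates are uncorrelated with all other coordinates. Let $S'$ be the $2q\times2q$ submatrix obtained by deleting them.

By Wishart regression \cite[Lemma~3.1 and its proof]{Wang}, the conditional law of $S$ given $S'=V^{\top}V$, with $V$ square, is that of
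\[
 (V,\Xi)^{\top}(V,\Xi)+\diag(0,\Upsilon).
\]
Here $\Xi$ has independent, identically distributed centered Gaussian entries, $\Upsilon$ is an independent Wishart matrix, and their laws do not depend on $V$. Thus $D_1=\det S_{11}'\cdot\det(\Xi^{\top}\Pi\,\Xi+\Upsilon)$, where $\Pi$ is an orthogonal projection of rank $q$ determined by $V$. The second factor is independent of $S'$ and cancels from $\Delta$. Passing to $S'$ therefore preserves $\Delta$ and $\mathcal D$ and decreases $\omega$.

We may now assume that $d\leq p/2\leq n+\frac12$. Then $n-\kappa\geq n/2-5/4\geq n/4$, and part (i) gives the lower bound.

For the upper bound, keep the notation of the preceding proof. Both $(p_1-1)(\nu_1+\frac12)$ and $\omega+\frac12$ are at most $n+\omega$. Lemmas~\ref{lem:pointwise} and~\ref{lem:derivatives} therefore give
\[
 \Q\leq2(n+\omega)^2FG\sum_{j\geq2}\nu_1\nu_j\|\rho_{1j}\|^2\,\|S_{11}^{-1}\|_{\op}\|S_{jj}^{-1}\|_{\op}.
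\]
Insert this in \eqref{eq:bessel}, integrate, and let $\varepsilon\downarrow0$. Dominated convergence applies by H\"older's inequality and the first assertion of Lemma~\ref{lem:upper}. The second assertion and the Cauchy--Schwarz inequality then yield
\[
 u(t)\leq u(0)+4b\int_0^t\tau^{1-2n}\int_0^\tau s^{2n-1}u(s)\,\dd s\,\dd\tau\leq u(0)+\frac{2b}n\int_0^t\tau u(\tau)\,\dd\tau,
\]
where $b=2\cdot10^5(1+\omega/n)^2\sum_{j\geq2}\nu_1\nu_j\|\rho_{1j}\|^2$. The last step uses the monotonicity of $u$. Gronwall's inequality gives $\log(u(1)/u(0))\leq b/n$. The hypotheses of Lemma~\ref{lem:upper} persist when a block is deleted, so summing over successive blocks proves the bound with $C_*=2\cdot10^5$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:tail}]
Let $\beta=2$, and suppose first that $\Sigma>0$. After a block diagonal congruence, $\Sigma_{jj}=I$ and $Y_j=\varphi_j(S_{jj})$ for tests $\varphi_j$. Write $S=gXg$, where $g=\Sigma^{1/2}$ and $X\sim\W_p^{(2)}(n,I)$. The block columns $U_j$ of $g$ are isometries, and $S_{jj}=U_j^*XU_j$. The blocks $X_{jj}$ are independent, and each has the law of $S_{jj}$. Proposition~\ref{prop:comparison} gives
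\[
 \Prob(Y_j\geq y_j\text{ for all }j)\geq\prod_j\Prob(Y_j>y_j).
\]
The event on the left is closed and those on the right are open, so this passes to singular $\Sigma$ by weak convergence. Replacing $y_j$ by $y_j-\eta$ and letting $\eta\downarrow0$ gives \eqref{eq:tail}. This proves (a) and the complex case of (b).

The shapes in (b) are exactly the admissible complex shapes. If $\Sigma$ is real and $\widetilde S\sim\W_p^{(2)}(n,\Sigma)$, the Laplace transform shows that $2\operatorname{Re}\widetilde S\sim\W_p^{(1)}(n,\Sigma)$. For real symmetric $Q_j$ we have $\tr(Q_j\operatorname{Re}\widetilde S_{jj})=\tr(Q_j\widetilde S_{jj})$, which proves the real case of (b).

For (c) we use the row replacement from the proof of \cite[Theorem~2]{Wang}. Write $S=X^*X$, where $X$ has $n/2$ independent Gaussian rows, and condition on all rows but one, say $x=(x_1,\ldots,x_m)$. By the matrix determinant lemma and continuity, $D_j=b_j+q_j(x_j)$. Here $b_j\geq0$, and $q_j$ is a nonnegative quadratic form invariant under left multiplication by unit quaternions.

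Left multiplication by complex scalars makes $x$ a circular complex Gaussian vector and each $q_j$ a Hermitian form. By (b) with $\beta=2$ and $n=1$, replacing the $x_j$ by independent copies does not increase the conditional probability of $\bigcap_j\{D_j\geq y_j\}$. Doing this for each row in turn produces independent blocks with the original marginal laws.
\end{proof}

\begin{proof}[Proof of Corollaries~\ref{cor:functional} and~\ref{cor:plank}]
By monotone limits, \eqref{eq:tail} holds for any mixture of open and closed upper half-lines. Apply it to the sets $\{f_j>s_j\}$ and integrate over $s\in(0,\infty)^m$ to obtain Corollary~\ref{cor:functional}. Corollary~\ref{cor:plank} is case (a) with $n=1$ and scalar blocks.
\end{proof}

To recover the theorem of \cite{Ball}, let $v_j$ be unit vectors in $\C^r$, and let $y_j\geq0$ have sum one. Suppose that the closed set $K=\{z:|\langle z,v_j\rangle|^2\geq y_j\text{ for all }j\}$ misses the closed unit ball. Then $|z|^2\geq1+\eta$ on $K$ for some $\eta>0$. The standard Gaussian measure of $\sqrt\lambda K$ is then $o(e^{-\lambda})$ as $\lambda\to\infty$, contrary to Corollary~\ref{cor:plank}.

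\section{The boundary shape}\label{sec:boundary}

Put $k=d+1\geq3$ and $\Gr(Y)=\det(Y^{\top}Y)$. Let $\mathcal B$ be the operator norm unit ball of $\R^{k\times2}$, and let $\mathcal F=\{V\in\R^{k\times2}:V^{\top}V=I\}$. Consider the functions
\begin{equation}\label{eq:cone}
 h(Z)=c+\sum_j\nu_j\log\Gr(M_j+Zb_j)
\end{equation}
that are finite on $\mathcal B$, where the sum is finite, $c\in\R$, $\nu_j>0$, $M_j\in\R^{k\times d}$ and $b_j\in\R^{2\times d}$. Their uniform closure on $\mathcal B$ is a convex cone $\mathcal C$.

\begin{lemma}\label{lem:frames}
If Theorem~\ref{thm:boundary} fails for $d$, then $\max_{V\in\mathcal F}h(tV)$ is nondecreasing in $t\in[0,1]$ for every $h\in\mathcal C$.
\end{lemma}

\begin{proof}[Proof of Lemma~\ref{lem:frames}]
The assumed monotonicity extends to singular covariances by continuity. For $Y\in\R^{k\times r}$ with columns $y_a$, where $r\in\{2,k\}$, put $\Pi_r(Y)=\prod_{a<b}\Gr(y_a,y_b)$. By Hadamard's inequality, $\log\Pi_r(Y)-\|Y\|^2/2$ is maximal exactly when $Y^{\top}Y=2(r-1)I$.

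Weight the standard Gaussian law of $Y$ by $\Pi_r^N$. By Laplace's method and left orthogonal invariance, $Y/\sqrt{2N(r-1)}$ converges in law to a uniform orthonormal frame as $N\to\infty$, with all moments bounded.

Let $h$ be as in \eqref{eq:cone} and let $\lambda>0$. Take independent standard Gaussian matrices $X\in\R^{k\times2}$ and $Y\in\R^{k\times k}$. Form a Wishart matrix of shape $k/2$ from the following blocks of columns. The first block is $X$, with exponent $N$. The others are all pairs of columns of $Y$, with exponent $N$, and the matrices
\[
 \frac{YM_j}{\sqrt{2N(k-1)}}+\frac{Xb_j}{\sqrt{2N}},
\]
with exponents $\lambda\nu_j$.

Scaling the cross-covariance by $t$ replaces $X$ in the last display by $tX+\sqrt{1-t^2}X'$, where $X'$ is an independent copy of $X$. Divide the product moment by $\E\Pi_2(X)^N\,\E\Pi_k(Y)^N$ and let $N\to\infty$. It follows that
\[
 \E\prod_j\Gr(OM_j+tVb_j)^{\lambda\nu_j}=e^{-\lambda c}\,\E e^{\lambda h(tV)}
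\]
is nondecreasing in $t$, where $O\in\mathrm O(k)$ and $V\in\mathcal F$ are independent and uniform. Taking $\lambda$th roots and letting $\lambda\to\infty$ proves the claim for $h$. The claim is preserved under uniform limits.
\end{proof}

\begin{lemma}\label{lem:quadratics}
Let $z_1,z_2$ be the columns of $Z$. The cone $\mathcal C$ contains all affine functions, the functions $z_a^{\top}Kz_b$ with $K$ symmetric and traceless, and the functions $Z_{12}Z_{21}$ and $-Z_{11}Z_{22}$.
\end{lemma}

\begin{proof}[Proof of Lemma~\ref{lem:quadratics}]
Let $U\in\R^{k\times2}$, and let $e$ be a unit vector with $U^{\top}e=0$. Choose $M\in\R^{k\times d}$ whose columns are an orthonormal basis of $e^\perp$, and put $b=U^{\top}M$. Uniformly on $\mathcal B$,
\[
 \log\Gr(M+\varepsilon Zb)=2\varepsilon\tr(U^{\top}Z)+\varepsilon^2q(Z)+O(\varepsilon^3),
\]
where $q(Z)=|UZ^{\top}e|^2-\tr\bigl((U^{\top}Z)^2\bigr)$. Dividing by $\varepsilon>0$ gives every linear function. Adding the expansions for $\pm\varepsilon$ gives $q\in\mathcal C$.

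For $U=fv^{\top}$, with $f$ a unit vector orthogonal to $e$, we get $q=(e^{\top}Zv)^2-(f^{\top}Zv)^2$. We may interchange $e$ and $f$, so $\mathcal C$ contains the linear span of these functions. That span contains every $z_a^{\top}Kz_b$ as in the statement.

For $U=(e_1,-e_2)$ and $e=e_3$, we get
\[
 q=(Z_{31}^2-Z_{11}^2)+(Z_{32}^2-Z_{22}^2)+2Z_{12}Z_{21}.
\]
Hence $Z_{12}Z_{21}\in\mathcal C$. Subtracting $z_1^{\top}(e_1e_2^{\top}+e_2e_1^{\top})z_2$ gives $-Z_{11}Z_{22}\in\mathcal C$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:boundary}]
Put $V_0=(e_1,e_2)$, $W=Z-V_0$ and
\[
 h(Z)=-W_{11}-W_{22}-\|W\|^2-k\bigl\{4W_{11}W_{22}-(W_{12}+W_{21})^2\bigr\}.
\]
The quadratic part of $h$ is
\[
 (kZ_{21}^2-|z_1|^2)+(kZ_{12}^2-|z_2|^2)+2kZ_{12}Z_{21}-4kZ_{11}Z_{22},
\]
so $h\in\mathcal C$ by Lemma~\ref{lem:quadratics}. For $Z\in\mathcal F$ we have $V_0^{\top}W+W^{\top}V_0=-W^{\top}W$, and hence
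\[
 h(Z)=-\tfrac12\|W\|^2-k\det(W^{\top}W)\leq0.
\]
However, $h(tV_0)=2(1-t)-(4k+2)(1-t)^2$ is positive for $t$ slightly less than one. The conclusion of Lemma~\ref{lem:frames} is therefore false, which proves the theorem.
\end{proof}

\section*{Discussion}

Theorem~\ref{thm:tail} does not cover real minors of order two or more, nor noninteger real shapes below $p-1$. Some restriction on the shape is necessary. Let $X_1,X_2$ be independent standard normal variables and put $X_3=(X_1+X_2)/\sqrt2$. For fixed $b>0$,
\[
 \lim_{a\to\infty}\Prob\bigl(|X_3|\geq b\bigm||X_1|\geq a,\ |X_2|\geq a\bigr)=\tfrac12 .
\]
This is less than $\Prob(|X_3|\geq b)$ for small $b$, so \eqref{eq:tail} fails for $\beta=1$ and $n=1/2$.

\begin{question}
Does \eqref{eq:tail} hold for real principal minors at every admissible shape with $2n\geq d+2$?
\end{question}

Theorem~\ref{thm:deficit} says nothing about the real Gaussian case $n=1/2$.

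\begin{question}
For $n=1/2$ and scalar blocks, is $\Delta\geq c(1+\omega)^{-2}\mathcal D$ for an absolute constant $c>0$?
\end{question}

Theorem~\ref{thm:boundary} excludes monotonicity along the path, but does not compare its two ends.

\begin{question}
For $\beta=1$ and $2n=d+1\geq3$, are $\prod_{j\in J}D_j^{\nu_j}$ and $\prod_{j\notin J}D_j^{\nu_j}$ nonnegatively correlated for every set $J$ of blocks?
\end{question}

\end{document}
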